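\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[A random network of bistable units]{Frozen phase and stabilization for a random network of bistable units}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the long-time dynamics of the Stern--Sompolinsky--Abbott network, in which bistable units interact through a non-symmetric Gaussian matrix. Its mean-field dynamics has been predicted to be chaotic for every positive coupling.

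We prove that this prediction fails for weak coupling. The mean-field solution converges to a single equilibrium which remembers the initial data, and there is no stationary state with a non-negative decaying autocorrelation. The main difficulty comes from the units near their saddle-node threshold, which can destroy linear stability however weak the coupling is. We show that the dynamics itself depletes these units.

For the binary network of $N$ units, we prove that a self-coupling independent of $N$ forces every trajectory to stop after $O(N)$ flips.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}\label{s1}

This paper deals with the random recurrent network
\begin{equation}\label{1.net}
\dot x_i=-x_i+s\tanh x_i+g\sum_{j\ne i}J_{ij}\tanh x_j,\qquad i=1,\dots,N,
\end{equation}
where the $J_{ij}$ are independent centered Gaussian variables of variance $1/N$, $g>0$ is the coupling constant and $s>1$ makes every isolated unit bistable. It was introduced by Stern, Sompolinsky and Abbott \cite{SSA} as a model of interacting clusters of neurons; $s=0$ gives the classical network of \cite{SCS}. If the initial data are independent copies of a random variable $x_0$, then in the limit $N\to\infty$ a single unit obeys the mean-field equation
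\begin{equation}\label{1.mf}
\begin{cases}
\dot x=f(x)+\eta(t),\quad x(0)=x_0,\qquad f(x):=-x+s\tanh x,\\
\E\,\eta(t)\eta(t')=g^2\,\E\, y(t)y(t'),\qquad y:=\tanh x,
\end{cases}
\end{equation}
where the input $\eta$ is a centered Gaussian process independent of $x_0$.

Our aim is to decide whether this system has a frozen phase. On the basis of numerics, it is asserted in \cite{SSA} that a chaotic mean-field state exists in the whole region $s+g>1$, and that a large network with typical initial data leaves this state only after a time exponential in $N$. For $s>1$ this includes arbitrarily small $g$. On the other hand, recent simulations and numerical mean-field computations for binary units point to convergence above a finite self-coupling, see \cite{S,SZ,ZP}. The mean-field limit on finite time intervals is well understood (see \cite{BG,CT} for the case with noise), but we know of no rigorous result on the behavior of \eqref{1.mf} as $t\to\infty$ for $s>1$.

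The smallness of $g$ does not make the problem perturbative. No Lyapunov function is available. The $\ell^\infty$-norm of the coupling is of order $g\sqrt N$, so the theory of weakly coupled bistable units \cite{MS} does not apply. Since $\eta$ is unbounded, some units always switch, and the switching of a fraction $p$ of them changes the inputs by about $g\sqrt p$, which is much larger than $p$ for small $p$. Most importantly, the stability criterion of \cite{SSA} for an equilibrium reads
\begin{equation}\label{1.stab}
g^2\,\E\,(\cosh^2x-s)^{-2}\le1 .
\end{equation}
If the distance from the input of a unit to its switching threshold has a positive density at zero, the left-hand side is infinite for every $g>0$. Thus, in order to reach a stable equilibrium, the dynamics must remove the near-threshold units. Depletions of this kind are known in the physics of glasses as pseudogaps, see \cite{MW}.

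We prove that this does happen. For every $s>1$, every law of $x_0\not\equiv0$ with an exponential moment and all sufficiently small $g$,
\begin{equation}\label{1.main}
\lim_{t\to\infty}\E\,|x(t)-x_\infty|^2=0,
\end{equation}
where $x_\infty$ is an equilibrium satisfying \eqref{1.stab}, see Theorem \ref{Th4.main}. Moreover, the network never forgets its initial data (Corollary \ref{Cor3.mem}), and the stationary chaotic states with non-negative decaying autocorrelation do not exist (Theorem \ref{Th3.stat}). For binary units we prove convergence at finite $N$, from all initial states and for all update orders, above a self-coupling independent of $N$ (Theorem \ref{Th5.bin}). The classical criteria of diagonal dominance type, see e.g. \cite{XK}, need a self-coupling of order $\sqrt N$ here.

Our basic estimate bounds the motion of a unit by the motion of its input plus the contribution of transitions, and absorbs the first term by the smallness of the coupling. This technique was used by Efendiev and Zelik \cite{EZ} for a PDE-ODE system, where the inputs are uniformly small and all equilibria of the units stay hyperbolic. Here the missing hyperbolicity is replaced by the following argument. The units which have yet to switch define a Cameron--Martin shift that lowers the input in the past and raises it in the future. This shift turns near-threshold units into units which have yet to switch. Comparing the two probabilities gives the pseudogap.

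Section \ref{s2} collects the preliminary estimates. In Section \ref{s3} we show that the fluctuations of the input never wear down the switching threshold, and we exclude the chaotic states. Depletion and stabilization are proved in Section \ref{s4}, and Section \ref{s5} treats the binary network. The response estimate used in Sections \ref{s3} and \ref{s4} is derived in the Appendix.

We do not locate the boundary of the frozen phase. For the smooth network, the limit $N\to\infty$ is taken before $t\to\infty$, and it would be interesting to know whether the two limits can be interchanged.

\section{A priori estimates and the mean-field limit}\label{s2}

We assume that
\begin{equation}\label{2.ass}
s>1,\qquad \E e^{c|x_0|}<\infty\ \text{ for some }c>0,\qquad \P(x_0\ne0)>0 .
\end{equation}
Define $a>0$ by $\cosh^2a=s$ and put $h:=f(a)>0$. The function $f$ is odd, convex on $(-\infty,0]$, increasing on $[-a,a]$ and decreasing outside this segment. For $v>-h$, let $X(v)>a$ be the largest root of $f+v=0$. By symmetry, we may fix $c_0\in(0,a)$ with $\P(x_0\le-c_0)>0$.

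We write $\|\cdot\|$ for the norm of $L^2(\P)$. Constants $c,C>0$ never depend on $g$, on time or on the parameter $\eps$, which always satisfies $0<\eps\le2g$. After Proposition \ref{Prop2.mf}, $g$ is assumed small enough, and $o(1)$ denotes a quantity tending to zero as $g\to0$, uniformly in time and in $\eps$.

\begin{proposition}\label{Prop2.mf}
As $N\to\infty$, the empirical law of the units of \eqref{1.net} and of their inputs, taken at finitely many times, converges in probability, with second moments, to that of a solution of \eqref{1.mf}.
\end{proposition}

\begin{proof}
We recall the standard conditioning argument of \cite{BM,Bol}. Adding independent diagonal entries changes $J$ by a matrix whose norm tends to zero, so we include them. Consider the Euler scheme for \eqref{1.net}. The vector $y^k=\tanh x^k$ is a function of $x^0$ and $Jy^0,\dots,Jy^{k-1}$. Let $e_0,e_1,\dots$ be obtained from $y^0,y^1,\dots$ by the Gram--Schmidt procedure, completed arbitrarily in the case of linear dependence. Then the vectors $\sqrt NJe_k$ are independent standard Gaussian vectors, independent of $x^0$. The vectors $Jy^k$ are their linear combinations, with bounded coefficients whose Gram matrix is $N^{-1}y^k\cdot y^l$. Induction on $k$ and the law of large numbers, which is uniform over bounded coefficients, give convergence to the discretized version of \eqref{1.mf}. Finally, the norm of $J$ is at most $3$ with probability tending to one. Hence the error of the scheme in the norm $N^{-1/2}|\cdot|$ tends to zero with the step, uniformly in $N$, and we may pass to the limit.
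\end{proof}

From now on $x$ is any solution of \eqref{1.mf}, regarded as a function of $(x_0,\eta)$. Solutions of $\dot z=f(z)+\xi(t)$ are increasing in the initial value and in the input $\xi$, and
\begin{equation}\label{2.duh}
z(t')=e^{t-t'}z(t)+\int_t^{t'}e^{u-t'}\big(s\tanh z(u)+\xi(u)\big)\,du .
\end{equation}
In particular, two solutions with the same initial value differ by at most $2s$ plus the uniform distance between their inputs. Also, for $0<r\le1$ and $R\ge2$,
\begin{equation}\label{2.lift}
\xi\ge h+r,\quad z(t)\ge-R\quad\Longrightarrow\quad z\ge a\ \text{ after the time }t+C(\log R+1/r).
\end{equation}
Indeed, $z\ge-s-1$ after a time $\log R$, and $\dot z\ge r$ as long as $z\le a$.

For an interval $I\subset\R_+$, put
$$
\sigma(I):=\sup_{t,t'\in I}\|\eta(t)-\eta(t')\|=g\sup_{t,t'\in I}\|y(t)-y(t')\|\le2g .
$$

\begin{lemma}\label{Lem2.calm}
We have $\P(|x(t)|+|\eta(t)|>R)\le Ce^{-cR}$. If $\sigma(I)\le\eps$, $t_*\in I$ and $v=\eta(t_*)$, then for every interval $I'\subset I$ and every $\delta>0$,
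\begin{equation}\label{2.calm}
\P\Big(\sup_{I'}|\eta-v|>\delta\Big)\le C(1+|I'|/\eps)\,e^{-c\delta^2/\eps^2}.
\end{equation}
\end{lemma}

\begin{proof}
The first bound follows from \eqref{2.duh} and $\|\eta(t)\|\le g$. It gives $\|\dot y\|\le C$, so $\eta$ has absolutely continuous paths and $\|\dot\eta\|\le C$. On an interval of length $\eps$ starting at $t$, the supremum is at most $|\eta(t)-v|+\int|\dot\eta|$, whose subgaussian norm is at most $C\eps$. A union bound gives \eqref{2.calm}.
\end{proof}

\begin{definition}
A \emph{profile} is a function $\psi(t)=\E\,\zeta y(t)$ with $\zeta\in L^2(\P)$. We denote by $[\psi]$ the least possible value of $\|\zeta\|$.
\end{definition}

Clearly $|\psi|\le[\psi]$, and the oscillation of $\psi$ on $I$ is at most $[\psi]\sigma(I)/g$. The map $gy(t)\mapsto\eta(t)$ extends to an isometry of closed linear spans. Therefore $\psi(t)=\E\,\hat\zeta\eta(t)$ for some $\hat\zeta$ in the closed span of $\eta$, with $\|\hat\zeta\|=[\psi]/g$. By the Cameron--Martin theorem \cite{Bog}, the law of $(x_0,\eta+\psi)$ has the density $D_\psi=\exp(\hat\zeta-\|\hat\zeta\|^2/2)$ with respect to $\P$, and
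\begin{equation}\label{2.cm}
\|D_\psi\|_{L^p}=\exp\big((p-1)[\psi]^2/2g^2\big).
\end{equation}

We will see that the profile
$$
\psi_0(t):=-\E\,y(t)\mathbf 1_{\{x_0\le-c_0\}},\qquad [\psi_0]\le1,
$$
is bounded from below by a constant $c_*>0$. If this holds on $[0,T]$, then, normalizing the corresponding $\hat\zeta$, we can write
\begin{equation}\label{2.fib}
\eta(t)=\eta^\perp(t)+k(t)Z,\qquad c_*g\le k\le g\ \text{ on }[0,T],
\end{equation}
where $Z$ is a standard Gaussian variable independent of $(x_0,\eta^\perp)$.

\begin{lemma}\label{Lem2.ling}
Let $\psi_0\ge c_*$ on $[0,T]$. Then $\P(x(t)=0)=0$ for $0<t\le T$. For $0<b<a$ and $[t,t+u]\subset[0,T]$,
\begin{equation}\label{2.ling}
\P\big(|x|\le b\ \text{ on }[t,t+u]\big)\le Cg^{-1}e^{-f'(b)u}.
\end{equation}
\end{lemma}

\begin{proof}
Fix $(x_0,\eta^\perp)$. Then $x(t)$ is strictly increasing in $Z$, which gives the first claim. For the second one, let $u\ge1$ and suppose that the event occurs for two values $Z<Z'$. The difference $\Delta\in[0,2a]$ of the two solutions satisfies $\dot\Delta\ge f'(b)\Delta+k(Z'-Z)$ on $[t,t+u]$. Hence $Z'-Z\le Cg^{-1}e^{-f'(b)u}$.
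\end{proof}

Let $S(t):=\sgn x(t)$. The distance from the input to the switching threshold, and the mass of the near-threshold units, are
$$
d(t):=h+S(t)\eta(t),\qquad m_t(r):=\P(|d(t)|\le r).
$$
The following estimate is proved in the Appendix.

\begin{proposition}\label{Prop2.resp}
Let $\psi_0\ge c_*$ up to the time $\sup I$, let $\sigma(I)\le\eps$, and let $\P(S(t)\ne S(t'))\le\eps^2$ for all $t,t'\in I$. Assume that, for some $t_*\in I$,
\begin{equation}\label{2.gap}
m_{t_*}(r)\le Mr\log^{-4}(2/r),\qquad \eps\le r\le1 .
\end{equation}
If $g\le g_0(M)$, then $\sigma(I^\circ)\le\eps/2$, where $I^\circ$ is obtained from $I$ by removing a segment of length $1/\eps$ at each finite end.
\end{proposition}

\section{The weak coupling case: persistence of the threshold and absence of chaos}\label{s3}

Even tiny Gaussian fluctuations can switch every unit if they last long enough, and we first have to exclude this. For $I=[t,t']$, let $\Theta(I)$ be the unique number $\theta$ for which the solution of
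$$
\dot z=f(z)+\eta+\theta,\qquad z(t)=-a,
$$
vanishes at $t'$. We call $\gamma(I):=\E\,\Theta(I)$ the \emph{effective threshold}. It is continuous in $(t,t')$ for $t<t'$.

By comparison, $\Theta(I)$ is a $1$-Lipschitz function of $\eta$ in the uniform norm, and subtracting a constant from $\eta$ adds this constant to $\Theta(I)$. Let $I$ lie in an interval with $\sigma\le\eps$, and let $v$ be the value of $\eta$ at a point of that interval. The Gaussian concentration inequality \cite{Bog}, applied to $\eta-v$, gives
\begin{equation}\label{3.conc}
\P\big(|\Theta(I)+v-\gamma(I)|>\delta\big)\le2e^{-\delta^2/2\eps^2}.
\end{equation}
Moreover, $\Theta(I)\ge h-\sup_I\eta$, so \eqref{2.calm} yields
\begin{equation}\label{3.low}
\gamma(I)\ge h-C\eps\sqrt{\log(2+|I|/\eps)}.
\end{equation}
Given $v$, we introduce the units which oppose a strong input:
$$
W(t):=\{|v|\ge h/2,\ vx(t)<0\},\qquad F(t):=\P(W(t)).
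$$

\begin{lemma}\label{Lem3.one}
Fix $w\in(0,h/8]$ and $c_1\in(0,h/2]$. Assume that $\gamma\ge h-w$ for all subintervals of $[0,T]$. Then $\psi_0\ge c_*$ on $[0,T]$, where $c_*\in(0,1)$ depends only on $s$ and the law of $x_0$.

Furthermore, let $I\subset[0,T]$, $\sigma(I)\le\eps$, $t_*\in I$ and $v=\eta(t_*)$. Then, for $t<t'$ in $I$,
\begin{equation}\label{3.one}
\P\big(|v|\ge c_1,\ vx(t)\ge0,\ vx(t')\le0\big)\le e^{-c/\eps^2}.
\end{equation}
In particular, $\P(W(t')\setminus W(t))\le e^{-c/\eps^2}$. If also $[t-u,t]\subset I$ with $u\le\eps^{-4}$, then
\begin{equation}\label{3.sign}
\P(S(t)\ne S(t'))\le F(t)-F(t')+Ce^{-c/\eps^2}+Cg^{-1}e^{-cu}.
\end{equation}
\end{lemma}

\begin{proof}
Let $x_0\le-c_0$ and $L:=2a/f(c_0)$. If the input is at most $f(c_0)/2$ on $[0,L+1]$, then $x\le-c_0$ there and $x(L)\le-a$. Let $L+1\le t\le T$ and $\Theta([L,t])>h/2$. The solution $z$ with $z(L)=-a$ and input $\eta+h/2$ is then negative at $t$. Since $(z-x)'\ge-(z-x)+h/2$, we get $x(t)\le-h/4$. By \eqref{2.calm} and \eqref{3.conc} with $\eps=2g$, it follows that
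\begin{equation}\label{3.mem}
\P\big(x_0\le-c_0,\ x(t)>-\min(c_0,h/4)\big)\le e^{-c/g^2},\qquad 0\le t\le T.
\end{equation}
This gives the bound for $\psi_0$.

Next, if $x(t)\le-a$ and $x(t')\ge0$, then $\Theta([t,t'])\le0$. Hence, by \eqref{3.conc},
\begin{equation}\label{3.stay}
\P\big(v\le h/2,\ x(t)\le-a,\ x(t')\ge0\big)\le e^{-c/\eps^2}.
\end{equation}
The same holds for $(-v,-x)$, because $-\eta$ has the law of $\eta$.

To prove \eqref{3.one}, let, say, $v\le-c_1$ and $x(t)\le0$. By \eqref{2.calm}, we may assume that $\eta\le-c_1/2$ on $I\cap[t,t+2a/c_1]$. Then $x$ is negative on this interval after $t$. If $t'$ lies beyond it, then $x(t+2a/c_1)\le-a$ and \eqref{3.stay} applies.

On $\{|v|\ge h/2\}$, a change of sign is the symmetric difference of $W(t)$ and $W(t')$. Its probability is $F(t)-F(t')+2\P(W(t')\setminus W(t))$. On $\{|v|<h/2\}$, we may assume that $|\eta|\le5h/8$ on $I\cap[t-u,t+8a/h]$. Take $b\in(0,a)$ with $f(b)=3h/4$. Outside the event in \eqref{2.ling}, $|x|>b$ at some time in $[t-u,t]$. From then on $x$ keeps its sign and enters the invariant set $|x|\ge a$ within a time $8a/h$. Applying \eqref{3.stay} again, we obtain \eqref{3.sign}.
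\end{proof}

\begin{theorem}\label{Th3.thr}
For every $w\in(0,h/8]$ and all sufficiently small $g$, we have $\gamma(I)\ge h-w$ for every compact interval $I\subset\R_+$.
\end{theorem}

\begin{proof}
By \eqref{3.low}, $\gamma(I)\ge h-w/2$ if $|I|\le1$. So, if the theorem fails, there are $T$ and $I\subset[0,T]$ such that $\gamma(I)=h-w$, while $\gamma\ge h-w$ for all subintervals of $[0,T]$. Thus Lemmas \ref{Lem2.ling} and \ref{Lem3.one} hold on $[0,T]$. Write $\ell=1/\eps$ and $\delta=\eps\log(1/\eps)$. We prove the following claim.

\smallskip
\emph{If $I\subset[0,T]$, $\sigma(I)\le\eps$ and $\gamma(I)+10\delta\le h-3w/4$, then there is $I'\subset I$ with $\sigma(I')\le\eps/2$ and $\gamma(I')\le\gamma(I)+10\delta$.}
\smallskip

Iterating the claim from $\eps=2g$ increases $\gamma$ by $o(1)$ in total. We obtain subintervals of $[0,T]$ with $\gamma\le h-3w/4$ and arbitrarily small $\sigma$, which contradicts \eqref{3.low}.

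\emph{Step 1: intervals with few transitions.} Let $v=\eta(\inf I)$ and remove the initial segment of length $\ell$ from $I$. On what remains, $F$ is continuous by Lemma \ref{Lem2.ling}. We cut at the first times when $F$ has dropped by $\eps^3,2\eps^3,\dots$. This gives at most $\eps^{-3}+1$ pieces, and by Lemma \ref{Lem3.one}, $\P(S(t)\ne S(t'))\le\eps^2$ within each piece. Discard the pieces shorter than $4\ell$, shorten the others by $\ell$ at both ends, and call the resulting intervals $I_j$. Their complement in $I$ has length at most $C\eps^{-4}$.

\emph{Step 2: some $I_j$ has $\gamma(I_j)\le\gamma+10\delta$, where $\gamma:=\gamma(I)$.} Suppose not. By \eqref{2.calm}, \eqref{3.conc} and a union bound, we can choose a realization of $\eta$ such that
$$
\Theta(I)+v\le\gamma+\delta,\qquad \Theta(I_j)+v>\gamma+9\delta\quad\text{for all }j,
$$
and such that $|\eta-v|\le\delta$ outside the $I_j$ and on the last segment of length $\ell$ of each $I_j$. Let $z$ start from $-a$ at $\inf I$, with the input $\eta-v+\gamma+2\delta$. Then $z(\sup I)>0$. Outside the $I_j$ this input is less than $h$, so the inequality $z\le-a$ is preserved there. We get a contradiction if we show that it also passes from the left end of $I_j=[t,t']$ to the right one.

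Let $\tilde z\ge z$ start from $-a$ at $t$, with the input $\eta-v+\gamma+8\delta$. Then $\tilde z(t')<0$. Take $b\in(-a,0)$ with $f(b)=-\gamma-5\delta$. On $[t'-\ell,t']$, the velocity of $\tilde z$ is at least $2\delta$ while $\tilde z\in[b,0]$. Since $2\delta\ell>a$, necessarily $z(t'-\ell)\le\tilde z(t'-\ell)<b$. On the same segment, the velocity of $z$ is at most $-2\delta$ while $z\in[-a,b]$. Hence $z(t')\le-a$, as required.

\emph{Step 3: depletion at the end of this interval.} Call it $I'=[t,t_*]$, and now put $v=\eta(t_*)$. Outside an event of probability $\eps^{10}$, we have
$$
\Theta(I')+v<h-w/2,\qquad |x(t)|\le1/\eps,\qquad |\eta-v|\le\delta\ \text{ on }[t,t+\ell].
$$
The solution $z$ with $z(t)=-a$ and input $\eta-v+h-w/2$ then satisfies $z\le-a$ on $[t,t+\ell]$ and $z(t_*)>0$. Let $v\ge h-w/4$. After a time $\log(1/\eps)$ we have $x\ge-s-1$, and $(x-z)'\ge w/4$ as long as $x<z\le-a$. So $x$ overtakes $z$ before $t+\ell$, and therefore $x(t_*)>0$. The symmetric argument applies to $v\le-h+w/4$, and we conclude that $m_{t_*}(w/4)\le2\eps^{10}$.

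Thus \eqref{2.gap} holds with $M=M(w)$. Proposition \ref{Prop2.resp}, applied to the piece from which $I'$ was obtained, gives $\sigma(I')\le\eps/2$. This proves the claim and the theorem.
\end{proof}

Consequently, Lemmas \ref{Lem2.ling} and \ref{Lem3.one} hold on the whole of $\R_+$. The proof of \eqref{3.mem} works for both signs and any $c_0\in(0,a)$, which gives the following.

\begin{corollary}\label{Cor3.mem}
For every $b>0$ there is $c>0$ such that, for small $g$,
$$
\sup_{t\ge0}\ \P\big(|x_0|\ge b,\ x_0\,x(t)\le0\big)\le e^{-c/g^2}.
$$
\end{corollary}

We turn to the stationary problem considered in \cite{SSA}. By a \emph{stationary state} we mean a stationary centered Gaussian process $\eta$ on $\R$ and a solution $x(t)=\Phi(\eta(t+\cdot))$ of $\dot x=f(x)+\eta$ which satisfy the covariance relation in \eqref{1.mf}. We require the functional $\Phi$ to be non-decreasing, as it is when the equation is integrated forward from the remote past.

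\begin{theorem}\label{Th3.stat}
Let $s>1$ and $g\le g_0(s)$. If the autocorrelation $R(t)=\E\,y(0)y(t)$ of a stationary state is non-negative and not identically zero, then $R(t)\ge\frac12\tanh^2(a/2)$ for all $t$. In particular, it cannot decay to zero.
\end{theorem}

\begin{proof}
By stationarity, \eqref{2.duh} holds with $t=-\infty$. So Lemma \ref{Lem2.calm} remains true, and $\|\dot y\|\le C\|y\|$. Put $\rho=\|\eta(0)\|>0$ and take $Z=\eta(t)/\rho$ in the decomposition \eqref{2.fib}. Then $k\ge0$ on $\R$, and $k\ge\rho/2$ on $[t-c,t+c]$. Hence the proof of Lemma \ref{Lem2.ling} works with $\rho$ in place of $g$.

Apply it with $b=a/2$ and $u=1/\rho$. By \eqref{2.calm}, $|\eta|<f(a/2)$ on $[t,t+u]$ with probability $1-o(1)$, and then the set $|x|\ge a/2$ is invariant. Therefore $\P(|x(t+u)|\ge a/2)=1-o(1)$. In particular, $\rho\ge cg$, so \eqref{2.ling} holds as stated.

The proofs of Proposition \ref{Prop2.resp}, of \eqref{3.one} and \eqref{3.sign}, and of Theorem \ref{Th3.thr} use the independence of $x_0$ and the positivity of $\psi_0$ only through Lemma \ref{Lem2.ling}. So they apply here. Estimate \eqref{3.sign} with $\eps=2g$ and $u=1/g$, together with $F\le\P(|v|\ge h/2)$, gives $\P(S(t)\ne S(t'))=o(1)$ for all $t,t'$. Thus $R\ge\tanh^2(a/2)-o(1)$.
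\end{proof}

\section{The near-threshold units: depletion and stabilization}\label{s4}

In this section we prove \eqref{1.main}. We fix
$$
c_1:=\frac{c_*f(c_0)}4,\qquad A:=\frac4{\tanh a},\qquad K:=\frac{4A}{c_*},\qquad \alpha:=\frac{c_*}{16A},
$$
$$
K':=\frac4{c_*}(3A+2AK+1),\qquad w:=\frac h{8+12K'},
$$
and use Theorem \ref{Th3.thr} with this $w$.

A time $\tau\ge1/\eps$ is called \emph{$\eps$-quiet} if $\sigma([\tau-1/\eps,\infty))\le\eps$. For such a time we take $v=\eta(\tau)$ in the definition of $W$ and $F$, and put
$$
\nu(t):=F(t)-\liminf_{T\to\infty}F(T),\qquad t\ge\tau .
$$
This function measures the mass of the units which have yet to switch. It is continuous, its lower limit is zero, and by \eqref{3.one} it is non-increasing up to an error $e^{-c/\eps^2}$. Let also $m(r):=\limsup_{t\to\infty}m_t(r)$. We prove two properties together, by induction along a sequence $\eps\to0$.

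\begin{definition}
The \emph{depletion property} $\mathbf D(\eps)$ means that
$$
m(r)\le Mr\log^{-4}(2/r),\qquad \exp(-\eps^{-2})\le r\le1 .
$$
The \emph{separation property} $\mathbf S(\eps)$ means that there are an $\eps$-quiet time $\tau\ge7/g^2$ and a profile $\psi$ with $[\psi]\le\exp(\eps^{-3/2})$ such that
\begin{equation}\label{4.sep}
\psi\le-1\ \text{ on }[0,\tau],\qquad -K\le\psi\le\alpha\ \text{ on }[\tau,\infty),\qquad \liminf_{t\to\infty}\psi\ge-\alpha .
\end{equation}
\end{definition}

Here $M\ge1$ is fixed so large that the bound for $m(r)$ is trivial when $r\ge h/2$. For $r\le h/2$, the Gaussian density of $\eta(t)$ gives $m(r)\le e^{-c/g^2}r$. Hence $\mathbf D(g^2)$ holds.

We need three lemmas. The first says that the network calms down soon after the transitions have become rare.

\begin{lemma}\label{Lem4.rel}
Let $\tau$ be $\eps$-quiet, let $\mathbf D(\eps)$ hold and let $\exp(-\eps^{-1.9})\le\eps'\le\eps$. If $t\ge\tau$ and $\nu(t)\le\eps'^3$, then $t+4/\eps'$ is $\eps'$-quiet.
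\end{lemma}

\begin{proof}
Put $u=\log^2(1/\eps')$. By \eqref{3.sign}, the probability of different signs at any two times after $t+u$ is at most $\eps'^2$. Applying $\mathbf D(\eps)$ at finitely many dyadic scales, we see that, for large $t_*$, estimate \eqref{2.gap} holds for $\eps'\le r\le1$ with the constant $CM$. We apply Proposition \ref{Prop2.resp} on half-lines, successively with the parameters $2^{-j}\eps>\eps'$. The removed segments have total length at most $2/\eps'$, so $\sigma([t+3/\eps',\infty))\le\eps'$.
\end{proof}

The second lemma describes the mean output of a population which has switched.

\begin{lemma}\label{Lem4.pop}
Let $\tau$ be $\eps$-quiet and $T\ge\tau$. Let $\Q=D\P$ be a probability measure with $\|D\|\le\exp(\eps^{-1.9})$, such that $|v|\ge c_1$ and $vx(T)\ge0$ hold $\Q$-almost surely. Then the profile $\chi(t)=\E_\Q\,y(t)\sgn v$ satisfies $[\chi]\le\|D\|$ and
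$$
\chi\le\beta+o(1)\ \text{ on }[\tau,\infty),\qquad \chi\ge\beta-o(1)\ \text{ on }[T+1/\eps,\infty),
$$
where $\beta=\E_\Q\tanh X(|v|)\in[\tanh a,1]$.
\end{lemma}

\begin{proof}
By the Cauchy--Schwarz inequality, events of $\P$-probability at most $\exp(-c\eps^{-1.96})$ have $\Q$-probability $o(1)$. Fix $t\ge\tau$. By Lemma \ref{Lem2.calm}, we may thus assume that $|\eta-v|\le\eps^{0.02}$ on $[t-1/\eps,t]$ and that $|x(t-1/\eps)|+|v|\le\eps^{-2}$. Let, say, $v>0$. Since $f(z)+v\le-c(z-X(v))$ for $z\ge X(v)$, we get $x(t)\le X(v)+o(1)$. If $t\ge T+1/\eps$, then by \eqref{3.one} we may also assume that $x(t-1/\eps)\ge0$. By concavity, $f(z)+v\ge c(X(v)-z)$ on $[0,X(v)]$. Hence $x(t)\ge X(v)-o(1)$.
\end{proof}

The third lemma produces a population which switches at a prescribed time.

\begin{lemma}\label{Lem4.delay}
Let $0\le t_1<t_2$, and let $\psi_1,\psi_2$ be profiles with $\psi_2\le0$ on $[0,t_1)$ and $\psi_2\le C$ on $[t_1,t_2+1]$. For $\mu\in[0,1]$, let $x^\mu$ start from $x_0$ with the input $\eta+\psi_1+\mu\psi_2$. Suppose that, on an event $G$ with $\P(G)\ge c$, all these inputs are at least $c_1$ on $[t_1,t_2+1]$, and
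$$
x^0(t_2+1)<0<x^1(t_2).
$$
Then there is a probability measure $\Q=D\P$ with
$$
\log\|D\|\le C(1+t_2-t_1)+g^{-2}([\psi_1]+[\psi_2])^2
$$
such that, $\Q$-almost surely, $x<0$ on $[t_1,t_2]$, $x(t_2+1)>0$ and $\eta(t_2)\ge c_1$. Moreover, $\Q(x(t)\ge0)\le\P(x^0(t)\ge0\mid G)$ for $t\le t_1$.
\end{lemma}

\begin{proof}
Fix $c_2\in(0,c_1/4)$ with $|f|\le c_1/2$ on $[-c_2,c_2]$, and work on $G$. During $[t_1,t_2+1]$, every $x^\mu$ crosses this segment upwards with speed at least $c_1/2$. So the continuous function $p(\mu)=x^\mu(t_2+\frac12)$ satisfies $p(0)<-c_2$ and $p(1)>c_2$. Also, $|p(\mu)|\le c_2$ implies that $x^\mu<0$ on $[t_1,t_2]$ and $x^\mu(t_2+1)>0$.

For $t\le t_1$, $x^\mu(t)$ is non-increasing in $\mu$. The Gronwall inequality therefore gives the one-sided bound
$$
p(\mu')-p(\mu)\le\Lambda(\mu'-\mu),\qquad \mu<\mu',\qquad \Lambda=e^{C(1+t_2-t_1)}.
$$
Hence the set $\{\mu:|p(\mu)|\le c_2\}$ has measure at least $2c_2/\Lambda$. Sample $(x_0,\eta)$ from $\P(\cdot\mid G)$, then sample $\mu$ uniformly from this set, and let $\Q$ be the law of $(x_0,\eta+\psi_1+\mu\psi_2)$. It has the required properties, and its density is at most $C\Lambda\int_0^1D_{\psi_1+\mu\psi_2}\,d\mu$. It remains to use \eqref{2.cm}.
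\end{proof}

We can now start the induction.

\begin{proposition}\label{Prop4.base}
The property $\mathbf S(g^2)$ holds. In addition, there is a profile $\chi_*$ with $[\chi_*]\le e^{C/g^2}$ such that
\begin{equation}\label{4.chi}
\chi_*\le0\ \text{ on }[0,5/g^2],\quad \chi_*\le1+o(1)\ \text{ on }\R_+,\quad \chi_*=1+o(1)\ \text{ on }[7/g^2,\infty).
\end{equation}
\end{proposition}

\begin{proof}
The time $1/(2g)$ is $2g$-quiet, and $\nu\le\P(|v|\ge h/2)\le g^6$. By Lemma \ref{Lem4.rel}, $\tau_0:=5/g^2$ is $g^2$-quiet. In particular, the profile $\varphi:=\psi_0/\psi_0(\tau_0)$ satisfies
\begin{equation}\label{4.e}
\varphi\ge c_*\ \text{ on }\R_+,\qquad \varphi=1+o(1)\ \text{ on }[\tau_0,\infty),\qquad[\varphi]\le C.
\end{equation}
Apply Lemma \ref{Lem4.delay} with $t_1=0$, $t_2\in\{5/g^2,7/g^2\}$, $\psi_1=\frac12f(c_0)\psi_0$, $\psi_2=2h\psi_0/c_*$ and
$$
G=\{-1/g\le x_0\le-c_0,\ \ |\eta|\le c_1\text{ on }[0,t_2+1]\}.
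$$
For $\mu=0$ the input lies in $[c_1,\frac34f(c_0)]$, so $x^0\le-c_0$. For $\mu=1$ it is at least $2h$, so $x^1(t_2)>0$ by \eqref{2.lift}. We get a measure with $\|D\|\le e^{C/g^2}$. Lemma \ref{Lem4.pop}, with $\tau=t_2$ and $T=t_2+1$, then gives $\chi$ and $\beta$, and $\chi\le0$ on $[0,t_2]$. For $t_2=5/g^2$ we put $\chi_*=\chi/\beta$. For $t_2=7/g^2$, the profile $\psi=(\chi-\beta\varphi)/(c_*\tanh a)$ satisfies \eqref{4.sep} with $\tau=t_2$.
\end{proof}

The inductive step is the main point of the paper.

\begin{proposition}\label{Prop4.step}
Let $\eps\le g^2$, and let $\mathbf D(\eps)$ and $\mathbf S(\eps)$ hold. Then $\mathbf D(\eps')$ and $\mathbf S(\eps')$ hold with $\eps'$ equal to one of the numbers
$$
\eps_1:=\exp(-\eps^{-1.6}),\qquad \eps_2:=\exp(-\eps^{-1.7}).
$$
\end{proposition}

\begin{proof}
Let $\tau$ and $\psi$ be given by $\mathbf S(\eps)$. We call a profile $\chi$ a \emph{marker} for a time $t\ge\tau$ if $|\chi|\le1$ and, for some $\beta\in[\tanh a,1]$,
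$$
\chi\le o(1)\ \text{ on }[\tau,t],\qquad \chi\le\beta+o(1)\ \text{ on }[t,\infty),\qquad \liminf\chi\ge\beta-o(1).
$$
A marker extends the separation from $\tau$ to $t$. Indeed, by \eqref{4.sep} and \eqref{4.e}, the profile
\begin{equation}\label{4.comb}
\psi':=A(\chi-\beta\varphi)+2A\psi
\end{equation}
is at most $-A$ on $[0,\tau]$ and at most $-4+2A\alpha+o(1)$ on $[\tau,t]$. Thus
\begin{equation}\label{4.prime}
\psi'\le-2\ \text{ on }[0,t],\quad |\psi'|\le3A+2AK\ \text{ on }[\tau,\infty),\quad \liminf\psi'\ge-c_*/2 .
\end{equation}

\emph{Step 1: markers from the future transitions.} Let $\nu(t)\ge n\ge\exp(-\eps^{-1.9})$. Choose $T>t$ with $\nu(T)\le n/2$ and put $B=W(t)\setminus W(T)$. Then $\P(B)\ge n/2$. By \eqref{3.one}, $\P(W(t')\mid B)=1-o(1)$ for all $t'\in[\tau,t]$. Hence Lemma \ref{Lem4.pop}, with $\Q=\P(\cdot\mid B)$, gives a marker for $t$ with $[\chi]\le2n^{-1/2}$.

Now let $\exp(-\eps^{-1.9})\le n\le\eps_1$, and let $t(n)$ be the first time $t\ge\tau$ with $\nu(t)\le n$. If $t(n)>\tau$, then $\nu(t(n))=n$, and we define $\psi'$ by \eqref{4.comb} with the marker just constructed. If $t(n)=\tau$, we take $\psi'=\psi$. In both cases, the profile $\Psi_n:=4(\psi'+\psi_0)/c_*$ satisfies
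\begin{equation}\label{4.Psi}
\begin{gathered}
\Psi_n\le0\ \text{ on }[0,t(n)],\qquad |\Psi_n|\le K'\ \text{ on }[\tau,\infty),\\
\Psi_n\ge1\ \text{ for large times},\qquad [\Psi_n]\le Cn^{-1/2}.
\end{gathered}
\end{equation}

\emph{Step 2: depletion at one scale.} Put $r=\exp(-\eps^{-1.8})$, $n=r^{3/2}$ and $t=t(n)$. By Lemma \ref{Lem4.rel}, all sufficiently large times $T$ are $r^2$-quiet. For large $T$, put $T'=T+r^{-2}$ and consider the event
$$
H=\{x(T)<0,\ |\eta(T)-h|\le r\}.
$$
By Lemma \ref{Lem2.calm} and \eqref{3.one}, after removing from $H$ a set of probability at most $n$, we have
$$
v\ge3h/4,\qquad x(t)<0,\qquad x(T)\ge-1/r,\qquad \eta\ge h-2r\ \text{ on }[T,T'].
$$
Add to $\eta$ the profile $3r\Psi_n$, for which $[3r\Psi_n]\le Cr^{1/4}\le g$. The input does not increase on $[0,t]$, so the shifted sample belongs to $W(t)$. Its input is at least $h+r$ on $[T,T']$, so by \eqref{2.lift} it does not belong to $W(T')$. On the other hand,
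$$
\P(W(t)\setminus W(T'))\le\nu(t)+Ce^{-c/\eps^2}\le2n .
$$
The H\"older inequality and \eqref{2.cm} with $p=6$ give $\P(H)\le n+Cn^{5/6}$. The opposite threshold is treated with the shift $-3r\Psi_n$. Consequently,
\begin{equation}\label{4.dep}
m(r)\le Cr^{5/4}.
\end{equation}

\emph{Step 3: depletion at smaller scales.} Let $\rho\le r/2$. Fix $(x_0,\eta^\perp)$ in \eqref{2.fib}, put $k=k(T)$, and let $Z_0$ be the value of $Z$ for which $\eta(T)=h$. The event $\{x(T)<0,\ |\eta(T)-h|\le\rho\}$ is contained in $\{|Z-Z_0|\le\rho/k\}$. If it is not empty, then by monotonicity $H$ contains the segment $[Z_0-r/k,\,Z_0-\rho/k]$. On any interval of length $2$, the square of the maximum of the Gaussian density is bounded by a constant times its minimum. Hence the conditional probabilities $p_\rho$ and $p_r$ of these two events satisfy $(p_\rho/\rho)^2\le Ck^{-1}p_r/r$. The Jensen inequality and \eqref{4.dep} now give
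$$
m(\rho)/\rho\le Cg^{-1/2}r^{1/8}\le\eps_2^9 .
$$
Together with $\mathbf D(\eps)$, this proves $\mathbf D(\eps_2)$, and hence $\mathbf D(\eps_1)$.

\emph{Step 4: a marker for a new quiet time.} Put $t_1=t(\eps_1^3)$. By Lemma \ref{Lem4.rel}, $\tau_1=t_1+4/\eps_1$ is $\eps_1$-quiet. If $\nu(\tau_1)\ge\eps_2^3$, we take $\eps'=\eps_1$ and $\tau'=\tau_1$. Step 1 then gives a marker for $\tau'$ with $[\chi]\le2\eps_2^{-3/2}\le e^{1/\eps'}$.

Suppose that $\nu(\tau_1)<\eps_2^3$, so that too few transitions are left. Then $\tau_2=\tau_1+4/\eps_2$ is $\eps_2$-quiet. We take $\eps'=\eps_2$ and $\tau'=t_2=\tau_2+1/\eps_2$, and apply Lemma \ref{Lem4.delay} with
$$
\psi_1=(h-3w)\chi_*,\qquad \psi_2=6w\Psi_{\eps_1^3},\qquad [\psi_1]+[\psi_2]\le C\eps_1^{-3/2}.
$$
On $\{x_0\le-c_0\}$, each of the following statements fails with probability $o(1)$.

(a) $|\eta|\le w/2$ on $[t_1,t_2+1]$. This follows from \eqref{2.calm}, since $t_2-t_1\le C/\eps_2$. By \eqref{4.chi} and \eqref{4.Psi}, all the inputs on this interval are then at least $h-4w-6wK'=h/2$.

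(b) $x^0(t)<0$, for any fixed $t\ge\tau$. Indeed, $\psi_1\le0$ on $[0,L]$, so $x^0(L)\le-a$ as in the proof of Lemma \ref{Lem3.one}. Moreover, $\psi_1\le h-2w<\Theta([L,t])$ by Theorem \ref{Th3.thr} and \eqref{3.conc}.

(c) $x^1(t_2)>0$. Indeed, the oscillation of $\psi_2$ after $\tau_2$ is at most $C\eps_1^{-3/2}\eps_2/g=o(1)$, so $\psi_2\ge6w-o(1)$ there. By (a), the input of $x^1$ is at least $h+2w$ on $[\tau_2,t_2]$. Also $x^1(\tau_2)\ge x(\tau_2)-C\eps_1^{-3/2}\ge-1/\eps_2$, and \eqref{2.lift} applies.

Let $G$ be the part of $\{x_0\le-c_0\}$ where (a), (c), and (b) with $t=t_2+1$ hold. Lemma \ref{Lem4.delay} gives a measure $\Q$ with $\log\|D\|\le C/\eps_2$. By (b), $\Q(x(t)\ge0)=o(1)$ for every $t\in[\tau,\tau']$. Lemma \ref{Lem4.pop}, applied to the $\eps_2$-quiet time $\tau'$ with $T=\tau'+1$, gives a marker for $\tau'$.

\emph{Step 5: the new separating profile.} In both cases, $\tau'$ is $\eps'$-quiet and has a marker with $[\chi]\le e^{C/\eps'}$. The oscillation of $\psi$ after $\tau'$ is at most $\exp(\eps^{-3/2})\eps'/g=o(1)$. Hence $|\psi(\tau')|\le2\alpha$, and the profile
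$$
\bar\psi:=\psi-\psi(\tau')\,\psi_0/\psi_0(\tau')
$$
satisfies $|\bar\psi-\psi|\le1/(8A)$ on $\R_+$ and $\bar\psi=o(1)$ on $[\tau',\infty)$. Put $\psi^+=A(\chi-\beta\varphi)+2A\bar\psi$. By \eqref{4.prime}, $\psi^+\le-1$ on $[0,\tau']$. On $[\tau',\infty)$ we have $-3A\le\psi^+\le o(1)$, and $\liminf\psi^+\ge-o(1)$. Finally, $[\psi^+]\le Ce^{C/\eps'}\le\exp(\eps'^{-3/2})$. This is $\mathbf S(\eps')$.
\end{proof}

We arrive at our main result.

\begin{theorem}\label{Th4.main}
Under the assumptions \eqref{2.ass}, there is $g_0>0$ such that, for $0<g\le g_0$, every solution of \eqref{1.mf} stabilizes:
$$
\lim_{t\to\infty}\big(\|x(t)-x_\infty\|+\|\eta(t)-\eta_\infty\|\big)=0,\qquad f(x_\infty)+\eta_\infty=0 .
$$
Almost surely $|x_\infty|>a$. The distance $d_\infty=h+\eta_\infty\sgn x_\infty$ to the threshold satisfies
\begin{equation}\label{4.gap}
\P(d_\infty<r)\le Mr\log^{-4}(2/r),\qquad 0<r\le1,
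\end{equation}
and the stability criterion \eqref{1.stab} holds with strict inequality.
\end{theorem}

\begin{proof}
By Propositions \ref{Prop4.base} and \ref{Prop4.step}, $\mathbf D(\eps)$ and $\mathbf S(\eps)$ hold along a sequence $\eps\to0$. So $\eta(t)$ and $y(t)$ converge in $L^2(\P)$. By \eqref{2.duh}, $x(t)$ converges as well, and $\|\dot x(t)\|\to0$. Hence, for fixed $u$, $\sup_{[t,t+u]}|x-x_\infty|\to0$ in probability, and \eqref{2.ling} shows that $\P(|x_\infty|<a)=0$. The equality $|x_\infty|=a$ forces $|\eta_\infty|=h$, which has probability zero.

It follows that $d(t)\to d_\infty>0$ in probability, and the properties $\mathbf D(\eps)$ give \eqref{4.gap}. Finally, $\cosh^2x_\infty-s\ge|f'(x_\infty)|\ge c\min(\sqrt{d_\infty},1)$. So, by \eqref{4.gap}, the left-hand side of \eqref{1.stab} is at most $Cg^2$.
\end{proof}

\begin{remark}
By Proposition \ref{Prop2.mf}, the theorem has the following meaning for \eqref{1.net}. For every $\delta>0$ there is a time $T$, independent of $N$, such that for every $T'>T$,
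$$
\lim_{N\to\infty}\P\Big(\sup_{T\le t\le T'}\frac1N\sum_{i=1}^N|x_i(t)-x_i(T)|^2>\delta\Big)=0 .
$$
Thus the macroscopic activity dies out in a time of order one. We make no claim about the time needed by the last $o(N)$ units to settle, and the proof gives no rate of convergence.
\end{remark}

\section{The binary network: stabilization for all initial data}\label{s5}

Consider the binary analogue of \eqref{1.net}, studied in \cite{S,ZP}:
\begin{equation}\label{5.bin}
S_i\mapsto\sgn\Big(\kappa S_i+\sum_{j\ne i}J_{ij}S_j\Big),\qquad S\in\{-1,1\}^N,
\end{equation}
where $\kappa$ plays the role of $s/g$. We put $J_{ii}=0$ and call the unit $i$ unstable if $S_i(JS)_i\le-\kappa$. A \emph{trajectory} is any sequence of states in which each step flips a non-empty set of unstable units. This covers both sequential and parallel updates. A binary unit cannot move without switching, and this allows a direct argument at finite $N$.

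\begin{theorem}\label{Th5.bin}
There are absolute constants $\kappa_0$ and $C$ such that the following holds with probability at least $1-C/N$. For all $\kappa\ge\kappa_0$, every trajectory of \eqref{5.bin} contains at most $CN/\kappa^2$ flips. In particular, every maximal trajectory ends at a fixed point.
\end{theorem}

\begin{proof}
The norm of a fixed $m\times m$ submatrix of $\sqrt NJ$ exceeds $2\sqrt m+u$ with probability at most $e^{-u^2/2}$. Take $u^2=8m\log(eN/m)$ and use a union bound. With probability at least $1-C/N$, for all $m\le N$, all $m\times m$ submatrices of $J$ have norm at most
$$
b_m:=C\sqrt{(m/N)\log(eN/m)}.
$$
We put $b_m=b_N$ for $m>N$.

Consider a trajectory $S^0,S^1,\dots$ with $n\le2N$ flips, and put $\Delta^k=(S^{k+1}-S^k)/2$. Summing the instability conditions gives
$$
\kappa n\le\sum_k\Delta^k\cdot JS^k=\Big(\sum_k\Delta^k\Big)\cdot JS^0+2\sum_{l<k}\Delta^k\cdot J\Delta^l .
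$$
The first term on the right is at most $C\sqrt{nN}$. For the second one, list the flips chronologically as signed coordinate vectors $u_1,\dots,u_n$, and let $\Sigma=\sum_{j<i}u_i\cdot Ju_j$. Averaging $\Sigma$ over one such list and the list reversed within each step gives
$$
\sum_{l<k}\Delta^k\cdot J\Delta^l+\tfrac12\sum_k\Delta^k\cdot J\Delta^k,
$$
where the last sum is at most $Cn$ in absolute value.

We estimate $\Sigma$ by a dyadic decomposition, as is done for random tournaments in \cite{V}. Pad the list with zeros to a length $2^p<2n$. Then $\Sigma$ is the sum, over all dyadic blocks, of the terms $U\cdot JV$, where $V$ and $U$ are the sums of the $u_i$ over the first and the second half of the block. Successive flips of a unit have opposite signs. So, for a block of length $2m$, the vectors $U$ and $V$ have at most $m$ non-zero entries, all equal to $\pm1$, and $|U\cdot JV|\le mb_m$. There are at most $n/m$ such blocks. Hence $|\Sigma|\le n\sum_{2^j\le2N}b_{2^j}\le Cn$.

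Thus $\kappa n\le C\sqrt{nN}+Cn$, and for large $\kappa_0$ this gives $n\le CN/\kappa^2<N$. One step adds at most $N$ flips, so the restriction $n\le2N$ is never violated.
\end{proof}

\section{Appendix. Estimation of the response of a bistable unit}\label{s6}

Here we prove Proposition \ref{Prop2.resp}. Put $\ell=1/\eps$, $\delta=\eps\log(1/\eps)$, $v=\eta(t_*)$, $S=S(t_*)$ and $d=d(t_*)$. Define the time-independent random variable
$$
Y:=Sa\ \text{ if }d\le4\delta,\qquad Y:=SX(Sv)\ \text{ if }d>4\delta .
$$
It suffices to show that
\begin{equation}\label{A.goal}
\|y(t)-\tanh Y\|^2\le C(1+M)\eps^2,\qquad t\in I^\circ,
\end{equation}
since then $\sigma(I^\circ)\le Cg\sqrt{1+M}\,\eps\le\eps/2$.

Fix $t\in I^\circ$ and take $b\in(0,a)$ with $f(b)=h-\delta$. Then $a-b\le C\sqrt\delta$ and $f'(b)\ge c\sqrt\delta$. By the assumptions and Lemmas \ref{Lem2.calm} and \ref{Lem2.ling}, the following hold outside an event of probability $C\eps^2$:
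\begin{itemize}
\item $|\eta-v|\le\delta$ on $[t-\ell,t+\ell]$, and $|x(t-\ell)|+|v|\le1/\eps$;
\item $S(t-\ell)=S(t)=S(t+\ell)=S\ne0$;
\item $|x|>b$ at some time in $[t-\ell,t-3\ell/4]$.
\end{itemize}
The exceptional event contributes at most $C\eps^2$ to \eqref{A.goal}. On its complement let, say, $S=-1$, so that $d=h-v$.

\emph{The case $d\le4\delta$.} If $d<-2\delta$, then \eqref{2.duh} gives $x(t)\ge-s-1$, and $\dot x\ge\delta$ while $x\le0$. Since $\delta\ell$ is large, this contradicts $x(t+\ell)<0$. Thus $|d|\le4\delta$ and $|\eta-h|\le5\delta$. We have $x\ge-s-1$ from the time $t-\ell/2$ on, and $f(z)+h\ge c(z+a)^2$ on $[-s-1,0]$. Therefore $\dot x\ge\delta$ whenever $x$ lies in this segment and $|x+a|\ge C\sqrt\delta$. It follows that $x(t)\ge-a-C\sqrt\delta$. It also follows that $x(t)\le-a+C\sqrt\delta$, since otherwise $x(t+\ell)>0$. By \eqref{2.gap}, this case contributes at most $C\delta\,m_{t_*}(4\delta)\le CM\eps^2$.

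\emph{The case $d>4\delta$.} The inequality $x>b$ cannot hold at any time in $[t-\ell,t]$. Indeed, for $v\ge-h/2$ it would persist until $t$, while for $v<-h/2$ the solution stays negative after $t-\ell$. So $x<-b$ at some time in $[t-\ell,t-3\ell/4]$. On $[-a,-b]$ we have $\dot x\le-2\delta$. Hence $x\le-a$ on $[t-\ell/2,t]$.

By convexity, for $z\le-a$,
$$
\frac{f(z)-f(Y)}{z-Y}\le\frac{f(-a)-f(Y)}{-a-Y}=-\frac d{|Y+a|}\le-c\min(\sqrt d,1).
$$
Let $H_j=\{d>4\delta,\ 2^{-j-1}<\min(d,1)\le2^{-j}\}$, $j\ge0$. On the non-exceptional part of $H_j$, the Gronwall inequality gives
$$
|x(t)-Y|\le\eps+\int_0^{\ell/2}e^{-c2^{-j/2}u}\,|\eta(t-u)-v|\,du .
$$
The variable $\eta(t-u)-v$ is Gaussian with variance at most $\eps^2$. Truncating its square at the level $C(j+1)\eps^2$, we get
$$
\E\,\mathbf 1_{H_j}|\eta(t-u)-v|^2\le C\eps^2\big((j+1)\P(H_j)+4^{-j}\big).
$$
By the Minkowski inequality and \eqref{2.gap}, this case contributes at most
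$$
C\eps^2\sum_{j\ge0}2^j\big(M2^{-j}(j+1)^{-3}+4^{-j}\big)\le C(1+M)\eps^2 .
$$
This proves \eqref{A.goal} and Proposition \ref{Prop2.resp}. \qed

\end{document}
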